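\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\cC}{\mathcal{C}_k}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\s}{\sigma}

\begin{document}

\title{Resonant Dirichlet Problems for Hessian equations and Alexandrov-Fenchel inequalities for $k$-convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guan, Ma, Trudinger and Zhu extended the Alexandrov-Fenchel inequality from convex bodies to $k$-convex functions on $\Sn$, under pointwise sign conditions. We determine what happens without them: the inequality holds at a $k$-convex function $u$ if and only if $\int u\,\s_k(\nabla^2u+ug)\ge0$. It follows that the inequalities between consecutive quermassintegrals hold for all $k$-convex functions. We also obtain a mixed inequality, a Brunn-Minkowski inequality, and a uniqueness theorem for sign-changing solutions of the Christoffel-Minkowski equation. The proof uses a Hessian equation with an unknown constant on a hemisphere, and is modelled on the work of Qiu and Xia on the classical Neumann problem.
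\end{abstract}

\section{Introduction}

Let $z=x_{n+2}$ be the last coordinate of $\mathbb{R}^{n+2}$, and let $M=\mathbb{S}^{n+1}\cap\{z\ge0\}$ be the closed hemisphere with boundary $\Sn$. The first Dirichlet eigenfunction of $M$ is $z$. Hence the problem
\[
\Delta U+(n+1)U=f\ \hbox{ in }M,\qquad U=u\ \hbox{ on }\Sn
\]
behaves like the Neumann problem for Poisson's equation. It is solvable exactly when $\int_Mzf=\int_{\Sn}u$, and two solutions differ by a multiple of $z$.

For Hessian equations in uniformly convex domains, the classical Neumann problem was solved by Qiu and Xia \cite{QX}, following Lions-Trudinger-Urbas \cite{LTU} and Ma-Qiu \cite{MQ}. They replace the compatibility condition by an unknown constant and estimate the solution modulo the kernel of the problem. Inserting the solution in Reilly's formula, they recover some Alexandrov-Fenchel inequalities for convex domains. We carry out this scheme on the hemisphere, where it gives new inequalities.

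For a function $u$ on a unit sphere with metric $g$, put $W[u]=\nabla^2u+ug$. We call $u$ \emph{$k$-convex} if $\s_j(W[u])>0$ everywhere for $1\le j\le k$. For $u\in C^2(\Sn)$ we set
\[
E(u)=\int_{\Sn}u\,\s_k(W[u]).
\]
Throughout the paper $1\le k\le n$. Our existence result is the following.

\begin{thm}\label{thm:D}
Let $u\in C^\infty(\Sn)$ and $f\in C^\infty(M)$ with $f>0$. There are a constant $\lambda$ and a $(k+1)$-convex function $U\in C^\infty(M)$ with
\begin{equation}\label{eq:D}
\begin{cases}
\s_{k+1}(W[U])=\lambda f&\hbox{ in }M,\\
U=u&\hbox{ on }\Sn,
\end{cases}
\end{equation}
if and only if $u$ is $k$-convex and $E(u)>0$. In that case $U$ is unique up to a multiple of $z$, and
\begin{equation}\label{eq:lambda}
(k+1)\lambda\int_Mzf=E(u).
\end{equation}
\end{thm}

Here is the idea of the proof. The usual theory of the Dirichlet problem \cite{CNS,BG} starts from an admissible subsolution. None is at hand, since the existence of a $(k+1)$-convex extension of $u$ is the very thing we want to prove. The $k$-convexity of $u$ provides a subsolution only in a strip along the equator. We use it to fix the multiple of $z$, so that $U$ touches a known function from above at a point away from the equator. We then bound $|\nabla U|$ linearly in $\sup|U|$. An unbounded sequence of solutions would therefore produce a first eigenfunction with an interior zero. The condition $E(u)>0$ is needed only to keep $\lambda$ positive. The criterion is in the spirit of those of Demailly-P\u{a}un \cite{DP} and Collins-Sz\'ekelyhidi \cite{CS} in K\"ahler geometry.

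Our reason for studying \eqref{eq:D} is the Alexandrov-Fenchel inequality. Using the polarization of $\s_k$, define
\[
V(u_0,\dots,u_k)=\int_{\Sn}u_0\,\s_k(W[u_1],\dots,W[u_k]).
\]
For support functions of convex bodies this is a constant multiple of their mixed volume with $n-k$ unit balls. If $u_1,\dots,u_k$ are support functions, the classical inequality (see \cite{Sch}) states that
\begin{equation}\label{eq:AF}
V(v,u_1,u_2,\dots,u_k)^2\ge V(v,v,u_2,\dots,u_k)\,V(u_1,u_1,u_2,\dots,u_k).
\end{equation}
The Christoffel-Minkowski equation
\begin{equation}\label{eq:CM}
\s_k(W[u])=\varphi\quad\hbox{ on }\Sn,
\end{equation}
however, is elliptic on the larger class of $k$-convex functions, and this is the class in which Guan, Ma and Zhou \cite{GMZ} solve it. One is led to ask whether \eqref{eq:AF} holds in that class.

The closest earlier work is due to Guan, Ma, Trudinger and Zhu \cite{GMTZ}. They proved \eqref{eq:AF} for $k$-convex $u_1,\dots,u_k$, assuming that $u_1$ is positive and that one of $u_2,\dots,u_k$ is nonnegative. They also proved uniqueness for \eqref{eq:CM} under a sign condition. The sign is essential to the Hilbert-Alexandrov method, in which a pointwise inequality is integrated against one of the $u_i$. For a convex body it can be arranged by a translation, but for a $k$-convex function with $k<n$ it cannot in general. To our knowledge the question has remained open for $2\le k\le n-1$ without sign conditions. For other recent work on \eqref{eq:AF} beyond convexity, see Brauner and Ortega-Moreno \cite{BO}.

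We show that a single integral decides the matter. Let
\[
\cC=\{u\in C^2(\Sn):\ u\hbox{ is $k$-convex and }E(u)>0\}.
\]
A \emph{linear function} will mean the restriction to the sphere of a linear form.

\begin{thm}\label{thm:AF}
\begin{itemize}
\item[(i)] If $u_1,\dots,u_k\in\cC$, then \eqref{eq:AF} holds for every $v\in C^2(\Sn)$. Equality holds if and only if $v-cu_1$ is linear for some constant $c$.
\item[(ii)] Let $u\in C^2(\Sn)$ be $k$-convex. The inequality
\begin{equation}\label{eq:AFu}
V(v,u,\dots,u)^2\ge V(v,v,u,\dots,u)\,E(u)
\end{equation}
holds for all $v\in C^2(\Sn)$ if and only if $E(u)\ge0$.
\end{itemize}
\end{thm}

For the quermassintegrals no hypothesis other than $k$-convexity remains. Put
\[
a_j(u)=\frac1{C_n^j}\int_{\Sn}\s_j(W[u])\quad(0\le j\le n),\qquad a_{n+1}(u)=\int_{\Sn}u\,\s_n(W[u]),
\]
where $C_n^j$ is the binomial coefficient.

\begin{cor}\label{cor:Q}
Every $k$-convex $u\in C^2(\Sn)$ satisfies
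\[
a_j(u)^2\ge a_{j-1}(u)\,a_{j+1}(u),\qquad1\le j\le k.
\]
Equality holds for some $j$ if and only if $u$ is the support function of a ball.
\end{cor}

\begin{cor}\label{cor:BM}
The set $\cC$ is a convex cone, and for $u,v\in\cC$,
\[
E(u+v)^{\frac1{k+1}}\ge E(u)^{\frac1{k+1}}+E(v)^{\frac1{k+1}}.
\]
Any two solutions of \eqref{eq:CM} in $\cC$ differ by a linear function.
\end{cor}

Every nonnegative $k$-convex function lies in $\cC$. Example \ref{exa} shows, for each $k<n$, that $\cC$ contains functions which cannot be made nonnegative by adding a linear function. It also shows that $E(u)<0$ occurs, so that \eqref{eq:AFu} is false for general $k$-convex functions.

We note the limits of these results. We do not decide uniqueness for solutions of \eqref{eq:CM} with $E\le0$. When the $u_i$ are distinct, Theorem \ref{thm:AF}(i) complements \cite{GMTZ} rather than containing it, since there some of the $u_i$ need only be $k$-convex. Finally, our $k$-convexity concerns the radii of curvature. The problem for domains whose principal curvatures lie in the G\aa rding cone \cite{GL,CW,LL} is a different one.

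The passage from Theorem \ref{thm:D} to Theorem \ref{thm:AF} follows the proof of the Hodge index theorem: one solves a linear equation and integrates a pointwise inequality. This was used for convex bodies by Gromov \cite{Gr} and X. Wang \cite{W}, and for complex Hessian equations by Xiao \cite{X}. In those settings the admissible potentials are available from the start.

\section{Preliminaries}

We collect here the algebraic facts and the integral formulas that we need. Repeated indices are summed.

For symmetric $N\times N$ matrices, the polarization of $\s_m$ and the mixed Newton transformation are
\begin{align*}
\s_m(A_1,\dots,A_m)&=\frac1{m!}\,\delta^{i_1\cdots i_m}_{j_1\cdots j_m}(A_1)_{i_1j_1}\cdots(A_m)_{i_mj_m},\\
[T_m]_{ij}(A_1,\dots,A_m)&=\frac1{m!}\,\delta^{ii_1\cdots i_m}_{jj_1\cdots j_m}(A_1)_{i_1j_1}\cdots(A_m)_{i_mj_m}.
\end{align*}
We write $A^{[j]}$ for an argument repeated $j$ times, and $T_m(A)=T_m(A^{[m]})$. If $T=T_m(A_1,\dots,A_m)$ and $\xi$ is a unit vector, the definitions give
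\begin{equation}\label{eq:T}
T^{ij}B_{ij}=(m+1)\s_{m+1}(B,A_1,\dots,A_m),\qquad T(\xi,\xi)=\s_m(A_1|_{\xi^\perp},\dots,A_m|_{\xi^\perp}).
\end{equation}
Let $\Gamma_m=\{A:\s_j(A)>0\hbox{ for }1\le j\le m\}$. The following facts come from G\aa rding's theory of hyperbolic polynomials \cite{Ga}, see also \cite{CNS}.

\begin{prop}\label{prop:G}
Let $1\le m\le N$ and $A_1,\dots,A_m\in\Gamma_m$.
\begin{itemize}
\item[(i)] $\Gamma_m$ is an open convex cone, $\s_m^{1/m}$ is concave on it, and $\s_m=0$ on its boundary.
\item[(ii)] $\s_m(A_1,\dots,A_m)>0$, and $T_{m-1}(A_1,\dots,A_{m-1})$ is positive definite.
\item[(iii)] If $m\ge2$ and a symmetric matrix $B$ satisfies $\s_m(B,A_1,\dots,A_{m-1})=0$, then $\s_m(B,B,A_2,\dots,A_{m-1})\le0$.
\end{itemize}
\end{prop}

On a unit sphere, $W$ annihilates linear functions, and $\nabla_lW_{ij}[U]$ is symmetric in all three indices. By this symmetry and the antisymmetry of the Kronecker symbol, $T_m(W[U_1],\dots,W[U_m])$ is divergence free, as in Reilly \cite{R}.

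Let $\nu$ be the outer unit normal of $M$, so that $\nabla z=-\nu$ on $\Sn$. If $T$ is a smooth, symmetric, divergence free tensor on $M$, then $W[z]=0$ gives
\[
z\,T^{ij}W_{ij}[\Phi]={\rm div}(z\,T\nabla\Phi-\Phi\,T\nabla z).
\]
Consequently
\begin{equation}\label{eq:Green}
\int_Mz\,T^{ij}W_{ij}[\Phi]=\int_{\Sn}\Phi\,T(\nu,\nu).
\end{equation}
The next identity takes the place of Reilly's formula. For support functions it is a form of Cauchy's projection formula.

\begin{prop}\label{prop:R}
If $U_0,\dots,U_k\in C^\infty(M)$ have boundary values $u_0,\dots,u_k$, then
\begin{equation}\label{eq:R}
(k+1)\int_Mz\,\s_{k+1}(W[U_0],\dots,W[U_k])=V(u_0,\dots,u_k).
\end{equation}
\end{prop}

\begin{proof}
The equator is totally geodesic, so the tangential part of $W[U_i]$ is $W[u_i]$. Apply \eqref{eq:Green} and \eqref{eq:T} with $\Phi=U_0$ and $T=T_k(W[U_1],\dots,W[U_k])$.
\end{proof}

In particular $V$ is symmetric in all its arguments. This extends to $C^2$ functions by approximation. For $n\times n$ matrices we have $\s_k(A^{[j]},I^{[k-j]})=C_n^k\s_j(A)/C_n^j$, and therefore
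\begin{equation}\label{eq:a}
V(u^{[j]},1^{[k+1-j]})=C_n^k\,a_j(u),\qquad0\le j\le k+1.
\end{equation}
Indeed, for $j\le k$ one puts the constant $1$ in the first slot. For $j=k+1\le n$ one uses the symmetry of $V$ with $k+1$ in place of $k$, and for $j=n+1$ it is the definition.

We also need the linear theory.

\begin{prop}\label{prop:L}
Let $T$ be a smooth, symmetric, positive definite, divergence free tensor on $M$. Let $0<\alpha<1$, $h\in C^{\alpha}(M)$ and $v\in C^{2,\alpha}(\Sn)$. The problem
\[
T^{ij}W_{ij}[\Phi]=h\ \hbox{ in }M,\qquad\Phi=v\ \hbox{ on }\Sn
\]
has a solution in $C^{2,\alpha}(M)$ if and only if $\int_Mzh=\int_{\Sn}v\,T(\nu,\nu)$. The solution is unique up to a multiple of $z$, and is smooth if $h$ and $v$ are.
\end{prop}

\begin{proof}
A solution of the homogeneous problem is smooth and vanishes on $\Sn$, so it equals $zw$ with $w\in C^\infty(M)$. Then ${\rm div}(z^2T\nabla w)=0$. Multiplying by $w$ and integrating, we see that $w$ is constant. The operator is elliptic and self-adjoint. After subtracting an extension of $v$, the assertion follows from the Fredholm alternative, \eqref{eq:Green} and Schauder theory.
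\end{proof}

\section{Resonant Dirichlet problems}

This section contains the proof of Theorem \ref{thm:D}. A multiple of $z$ can be added to any solution, so estimates can only hold after a normalization.

\begin{prop}\label{prop:E}
Let $u\in C^\infty(\Sn)$ be $k$-convex, and let $U\in C^\infty(M)$ be a $(k+1)$-convex solution of
\[
\s_{k+1}(W[U])^{\frac1{k+1}}=\psi\ \hbox{ in }M,\qquad U=u\ \hbox{ on }\Sn.
\]
Then there is $c\in\mathbb{R}$ such that
\[
\|U+cz\|_{C^2(M)}\le C.
\]
Here $C$ depends only on $n$, $k$, upper bounds for $\|u\|_{C^3}$ and $\|\psi\|_{C^2}$, and a positive lower bound for $\s_k(W[u])$.
\end{prop}

\begin{rem}\label{rem:EK}
If $\psi$ also has a positive lower bound, then $W[U]$ stays in a compact subset of $\Gamma_{k+1}$, where the equation is concave and uniformly elliptic. The global $C^{2,\alpha}$ estimate of Evans and Krylov and the Schauder estimates \cite[Chapters 6 and 17]{GT} then bound every derivative of $U+cz$ in terms of the data.
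\end{rem}

We write $F=\s_{k+1}^{1/(k+1)}$, $F^{ij}=\frac{\partial F}{\partial W_{ij}}(W[U])$ and $\cF=\sum_iF^{ii}$, and we use the two operators
\[
L\phi=F^{ij}\nabla_{ij}\phi,\qquad\cL\phi=F^{ij}W_{ij}[\phi]=L\phi+\cF\phi.
\]
Since $F$ is concave and homogeneous of degree one,
\begin{equation}\label{eq:F}
\cL U=\psi,\qquad F^{ij}B_{ij}\ge F(B)\ \hbox{ for }B\in\Gamma_{k+1},\qquad\cF\ge F(I)\ge1.
\end{equation}

\noindent\textbf{Proof of Proposition \ref{prop:E}.}
All constants below have the dependence stated in the proposition.

\medskip\noindent\textit{Step 1.} We construct a subsolution near the equator and normalize $U$.

The matrices $W[u]$ lie in a compact subset of $\Gamma_k$ determined by the data. Choose $\delta>0$ so that the same is true of $W[u]-\delta I$. Let $\bar u$ be a smooth extension of $u$ to $M$ with $\|\bar u\|_{C^3}\le C$, and put $\underline U=\bar u+Kz^2$. On $\Sn$ we have $W[z^2]=2\nu\otimes\nu$. Thus, for $1\le j\le k+1$,
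\[
\s_j(W[\underline U]-\delta I)=2K\s_{j-1}(W[u]-\delta I)+\s_j(W[\bar u]-\delta I)\quad\hbox{ on }\Sn.
\]
We may therefore fix $K$ large, and then $z_0\in(0,1)$ small, so that
\[
W[\underline U]-\delta I\in\Gamma_{k+1},\qquad F(W[\underline U]-\delta I)\ge\psi\qquad\hbox{ on }\{z\le z_0\}.
\]
The function $v=U-\underline U$ vanishes on $\Sn$, and \eqref{eq:F} gives
\begin{equation}\label{eq:v}
\cL v\le-\delta\cF\ \hbox{ on }\{z\le z_0\},\qquad\cL v\le C\cF\ \hbox{ on }M.
\end{equation}

We shall use the following minimum principle twice.
\begin{itemize}
\item[$(*)$] If $\phi\in C^\infty(M)$ vanishes on $\Sn$ and $\cL\phi<0$ on $\{z\le z_0\}$, then every minimum point of the smooth function $w=\phi/z$ lies in $\{z>z_0\}$.
\end{itemize}
To see this, note that $\cL z=0$ implies
\[
\cL\phi=zLw+2F^{ij}z_iw_j.
\]
At an interior minimum of $w$ the right side is nonnegative. At a boundary minimum we have $z=0$ and $\nabla w=a\nabla z$ with $a\ge0$, so it is again nonnegative. This proves $(*)$.

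Adding a multiple of $z$ to $U$ changes neither $W[U]$ nor \eqref{eq:v}. We choose the multiple so that $\min_M(v/z)=0$. By $(*)$,
\begin{equation}\label{eq:P}
v\ge0\ \hbox{ on }M,\qquad v(P)=0\ \hbox{ at some point $P$ with }z(P)>z_0.
\end{equation}
Put $S=\max_Mv$.

\medskip\noindent\textit{Step 2.} We show that
\begin{equation}\label{eq:grad}
0\le v\le C(1+S)z,\qquad|\nabla U|\le C(1+S).
\end{equation}

Since $\s_1(W[U])>0$, we have
\begin{equation}\label{eq:sub}
\Delta v+(n+1)v\ge-C.
\end{equation}
Let $\eta$ solve $\Delta\eta=-1$ in $M$ with $\eta=0$ on $\Sn$. Then $\eta\le Cz$, and the maximum principle gives $v\le C(1+S)\eta$. This is the first part of \eqref{eq:grad}, and it implies the second part on $\Sn$.

For the interior we use the barrier $b=v+Bz$. By \eqref{eq:v} and $v\ge0$, a large constant $B$ gives
\[
Lb=\cL v-\cF v-Bz\cF\le-\delta\cF\le-\delta\quad\hbox{ on all of }M.
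\]
Also $0\le b\le S+B$. Consider the map $X=\nabla U+Ux$ from $M$ to $\mathbb{R}^{n+2}$, where $x$ is the position vector. In an orthonormal frame $\{e_l\}$, with $W=W[U]$,
\[
\nabla_iX=W_{il}e_l,\qquad\nabla_{ij}X=(\nabla_lW_{ij})e_l-W_{ij}x.
\]
Hence $LX=\nabla\psi-\psi x$, which is bounded. For each unit vector $e$ we get $L(\langle X,e\rangle-Cb)>0$, so
\[
\langle X,e\rangle\le\max_{\Sn}|X|+Cb\le C(1+S).
\]
Since $|\nabla U|\le|X|$, this proves \eqref{eq:grad}.

\medskip\noindent\textit{Step 3.} We show that $S\le C$.

Otherwise there is a sequence of solutions, with the same bounds on the data, for which $S_i\to\infty$. By \eqref{eq:grad} the functions $v_i/S_i$ are uniformly Lipschitz. A subsequence converges uniformly, and weakly in $H_0^1(M)$, to a function $v_\infty$ with $\max v_\infty=1$. By \eqref{eq:P}, $v_\infty$ vanishes at a point of $\{z\ge z_0\}$.

Multiply \eqref{eq:sub} by $v_i/S_i^2\ge0$, integrate by parts, and let $i\to\infty$. This gives
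\[
\int_M|\nabla v_\infty|^2\le(n+1)\int_Mv_\infty^2.
\]
The first Dirichlet eigenvalue of $M$ is $n+1$, and its eigenspace is spanned by $z$. So $v_\infty=z$, which has no zero in $\{z\ge z_0\}$. This contradiction shows that
\begin{equation}\label{eq:C1}
0\le v\le Cz,\qquad\|U\|_{C^1}\le C.
\end{equation}

\medskip\noindent\textit{Step 4.} We bound $W[U]$ on $\Sn$, using $v$ as a barrier in the manner of \cite{BG}.

The tangential part of $W[U]$ is $W[u]$. For $1\le p,q\le n+1$, let $R=x_p\partial_q-x_q\partial_p$. This Killing field is tangent to $\Sn$, so $Rv=0$ there. Differentiating the equation along its flow gives $\cL(RU)=R\psi$. Hence $|\cL(Rv)|\le C\cF$.

By \eqref{eq:v}, we can apply $(*)$ to $\phi=Av\pm Rv$ with a large constant $A$. On $\{z>z_0\}$ we have $\phi/z\ge-C$ by \eqref{eq:C1}, and so this holds on all of $M$. Therefore
\[
|Rv|\le Av+Cz\le Cz.
\]
It follows that $|\nabla_\nu(Rv)|\le C$ on $\Sn$. Each unit tangent vector $e$ of $\Sn$ is a combination of the fields $R$ with bounded coefficients. With \eqref{eq:C1} we obtain $|W[U](e,\nu)|\le C$.

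Finally, $\s_{k+1}(W[U])=\psi^{k+1}$ is an affine function of the entry $W[U](\nu,\nu)$. Its slope is $\s_k(W[u])$, which has a positive lower bound. Its constant term is a polynomial in the entries already estimated. So $|W[U]|\le C$ on $\Sn$.

\medskip\noindent\textit{Step 5.} We bound $W=W[U]$ in the interior, as is done on the closed sphere in \cite{GM}.

Let $\tau=\s_1(W)$. Commuting derivatives of the Codazzi tensor $W$ gives
\[
\nabla_{ij}\tau=\Delta W_{ij}-(n+1)W_{ij}+\tau g_{ij}.
\]
By concavity, $F^{ij}\Delta W_{ij}\ge\Delta\psi$. Thus
\[
L\tau\ge\Delta\psi-(n+1)\psi+\tau\cF.
\]
Since $\cF\ge1$, we have $\tau\le C$ at an interior maximum of $\tau$. A boundary maximum is controlled by Step 4. As $\s_2(W)>0$, we conclude that $|W|\le\tau\le C$. Together with \eqref{eq:C1}, this proves the proposition. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:D}.}
Suppose first that $(\lambda,U)$ solves \eqref{eq:D}. Then $\lambda>0$. Proposition \ref{prop:R} gives \eqref{eq:lambda}, so $E(u)>0$. For $j\le k$ we have
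\[
\s_j(W[u])=T_j(W[U])(\nu,\nu)>0,
\]
so $u$ is $k$-convex. A second solution $U'$ has the same constant $\lambda$, by \eqref{eq:lambda}. Proposition \ref{prop:L}, applied with $T=\int_0^1T_k(W[tU+(1-t)U'])\,dt$, shows that $U-U'$ is a multiple of $z$.

Conversely, let $u$ be $k$-convex with $E(u)>0$. For $0\le t\le1$, put $u_t=1-t+tu$ and $f_t=1-t+tf$. Each $u_t$ is $k$-convex. The numbers $a_0(u),\dots,a_{k+1}(u)$ are positive, and by \eqref{eq:a},
\begin{equation}\label{eq:Et}
E(u_t)=C_n^k\sum_{j=0}^{k+1}C_{k+1}^j\,t^j(1-t)^{k+1-j}a_j(u)\ge C_n^k\min_{0\le j\le k+1}a_j(u)>0.
\end{equation}
Let $J$ be the set of $t\in[0,1]$ for which \eqref{eq:D} with data $(u_t,f_t)$ has a smooth $(k+1)$-convex solution. The function $U=1$ shows that $0\in J$.

To see that $J$ is open, linearize at a solution $U$. We get the map
\[
(\phi,\mu)\longmapsto[T_k]_{ij}(W[U])\,W_{ij}[\phi]-\mu f_t.
\]
We consider it for $\mu\in\mathbb{R}$ and $\phi\in C^{2,\alpha}(M)$ with $\phi|_{\Sn}=0$ and $\int_Mz\phi=0$. Since $\int_Mzf_t>0$, Proposition \ref{prop:L} shows that it is an isomorphism onto $C^\alpha(M)$. The implicit function theorem and elliptic regularity give the openness.

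For $t\in J$, the constant $\lambda_t$ lies between two fixed positive numbers, by \eqref{eq:lambda} and \eqref{eq:Et}. Proposition \ref{prop:E} and Remark \ref{rem:EK} apply uniformly in $t$, with $\psi=(\lambda_tf_t)^{1/(k+1)}$. The normalized solutions are therefore precompact in $C^\infty(M)$, and their limits are $(k+1)$-convex. So $J$ is closed, and $1\in J$. \qed

\section{Alexandrov-Fenchel Inequalities}

We now insert the solutions of \eqref{eq:D} in \eqref{eq:R}. The weight in that formula is $z$, which is nonnegative whatever the signs of the $u_i$ may be.

\begin{prop}\label{prop:H}
Let $u_0,\dots,u_k\in\cC$ and $v\in C^2(\Sn)$. Then $V(u_0,\dots,u_k)>0$, and \eqref{eq:AF} holds. In particular,
\begin{equation}\label{eq:H}
V(v,u_1,\dots,u_k)=0\quad\hbox{ implies }\quad V(v,v,u_2,\dots,u_k)\le0.
\end{equation}
\end{prop}

\begin{proof}
Assume first that all the functions are smooth. Theorem \ref{thm:D} with $f=1$ extends each $u_i$ to a $(k+1)$-convex function $U_i$ on $M$. Then $V(u_0,\dots,u_k)>0$, by \eqref{eq:R} and Proposition \ref{prop:G}(ii).

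The tensor $T=T_k(W[U_1],\dots,W[U_k])$ is positive definite and divergence free. By \eqref{eq:T}, the hypothesis of \eqref{eq:H} says that $\int_{\Sn}v\,T(\nu,\nu)=0$. Under this hypothesis, Proposition \ref{prop:L} gives a smooth extension $\Phi$ of $v$ with
\[
\s_{k+1}(W[\Phi],W[U_1],\dots,W[U_k])=0\quad\hbox{ in }M.
\]
By \eqref{eq:R} and Proposition \ref{prop:G}(iii),
\[
V(v,v,u_2,\dots,u_k)=(k+1)\int_Mz\,\s_{k+1}(W[\Phi],W[\Phi],W[U_2],\dots,W[U_k])\le0.
\]
This proves \eqref{eq:H}. For general $v$, we obtain \eqref{eq:AF} by applying \eqref{eq:H} to $v-cu_1$, where
\begin{equation}\label{eq:c}
c=\frac{V(v,u_1,u_2,\dots,u_k)}{V(u_1,u_1,u_2,\dots,u_k)}.
\end{equation}

The set $\cC$ is open in $C^2(\Sn)$, and $V$ is continuous. Hence \eqref{eq:AF} and the inequality $V(u_0,\dots,u_k)\ge0$ extend to $C^2$ functions. For small $\epsilon>0$, both $u_i-\epsilon$ and the constant $\epsilon$ lie in $\cC$. Expanding by multilinearity, we get
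\[
V(u_0,\dots,u_k)\ge\epsilon^{k+1}V(1,\dots,1)>0.
\]
Now \eqref{eq:H} follows from \eqref{eq:AF} in the $C^2$ case as well.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:AF}.}
(i) It remains to treat equality. Since $V$ vanishes when one of its arguments is linear, equality holds if $v-cu_1$ is linear.

For the converse we adapt a familiar argument for hyperbolic polynomials. Suppose that equality holds. After replacing $v$ by $v-cu_1$, with $c$ as in \eqref{eq:c}, we have
\begin{equation}\label{eq:eq}
V(v,u_1,u_2,\dots,u_k)=0,\qquad V(v,v,u_2,\dots,u_k)=0.
\end{equation}
The form $q=V(\cdot,\cdot,u_2,\dots,u_k)$ is negative semidefinite on the hyperplane $\{w:q(w,u_1)=0\}$. Since $v$ lies in this hyperplane and $q(v,v)=0$, it is $q$-orthogonal to the whole hyperplane. It is also $q$-orthogonal to $u_1$, which spans a complement. So \eqref{eq:eq} implies
\begin{equation}\label{eq:ker}
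V(v,w,u_2,\dots,u_k)=0\quad\hbox{ for all }w\in C^2(\Sn).
\end{equation}

Let $k\ge2$ and $w\in\cC$. By \eqref{eq:ker} we may apply \eqref{eq:H} to the tuple $(u_2,w,u_3,\dots,u_k)$, and we find
\[
V(v,v,w,u_3,\dots,u_k)\le0.
\]
The left side is linear in $w$ and vanishes at the interior point $u_2$ of $\cC$. Hence it vanishes identically. Taking $w=1$, we see that \eqref{eq:eq} holds for the tuple $(u_2,1,u_3,\dots,u_k)$, and therefore \eqref{eq:ker} holds with $u_2$ replaced by $1$.

Repeating this for $u_3,\dots,u_k$, we arrive at $V(v,w,1,\dots,1)=0$ for all $w$. For $k=1$ this is \eqref{eq:ker} itself. It says that $\Delta v+nv=0$, so $v$ is linear.

(ii) If $E(u)>0$, then \eqref{eq:AFu} follows from (i). If $E(u)=0$, it is trivial. Suppose that $E(u)<0$, and let $T=T_{k-1}(W[u])$. Integration by parts, first for smooth $u$ and then by approximation, gives
\[
k\,V(v,v,u,\dots,u)=\int_{\Sn}\big(({\rm tr}\,T)v^2-T(\nabla v,\nabla v)\big).
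\]
Since $T$ is positive definite, this is negative for every nonzero spherical harmonic $v$ of a sufficiently large fixed degree. These harmonics form a space of dimension at least two, so some nonzero one satisfies $V(v,u,\dots,u)=0$. For this $v$, the left side of \eqref{eq:AFu} is zero and the right side is positive. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:Q}.}
A $k$-convex function is $j$-convex for $j\le k$, so it suffices to treat $j=k$. Both $a_k(u)$ and $a_{k-1}(u)$ are positive. If $a_{k+1}(u)\le0$, the inequality holds strictly. Otherwise $u\in\cC$ by \eqref{eq:a}, and the inequality is \eqref{eq:AFu} with $v=1$. Equality then means that $1-cu$ is linear for some $c$. As $u$ is $k$-convex, this happens exactly when $u$ is a positive constant plus a linear function. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:BM}.}
For $u,v\in\cC$, put $b_j=V(u^{[k+1-j]},v^{[j]})$. By Proposition \ref{prop:H}, these numbers are positive and $b_j^2\ge b_{j-1}b_{j+1}$ for $1\le j\le k$. Hence $b_j^{k+1}\ge b_0^{k+1-j}b_{k+1}^j$, and
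\[
E(u+v)=\sum_{j=0}^{k+1}C_{k+1}^jb_j\ge\Big(E(u)^{\frac1{k+1}}+E(v)^{\frac1{k+1}}\Big)^{k+1}.
\]
In particular $u+v\in\cC$.

If $u$ and $v$ both solve \eqref{eq:CM}, then
\[
b_0=\int_{\Sn}u\varphi=b_k,\qquad b_1=\int_{\Sn}v\varphi=b_{k+1}.
\]
The nonincreasing sequence $b_{j+1}/b_j$, $0\le j\le k$, thus has equal first and last terms. So it is constant, and $b_1^2=b_0b_2$. By Theorem \ref{thm:AF}(i), $v-cu$ is linear for some $c$. Since $u$ and $v$ are $k$-convex we have $c>0$, and \eqref{eq:CM} gives $c=1$. \qed

\medskip
We finish with the example announced in the introduction.

\begin{exa}\label{exa}
Let $1\le k<n$ and $\gamma=n/k>1$. For $|s|<1$, write $(1-s^2)^{-\gamma/2}=\sum_{i\ge0}c_is^{2i}$ and set
\[
G(s)=1-\sum_{i\ge1}\frac{c_i}{2i-1}s^{2i}.
\]
Then $G-sG'=(1-s^2)^{-\gamma/2}$. The coefficients $c_i$ increase with $\gamma$, we have $c_1=\gamma/2$, and the value $\gamma=1$ would give $G=\sqrt{1-s^2}$. Hence
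\begin{equation}\label{eq:G}
G(s)\le\sqrt{1-s^2}-\tfrac{\gamma-1}2s^2.
\end{equation}

For $0<a<1$, let $u_a=G(ax_1)$. The eigenvalues of $W[u_a]$ are $\rho$, with multiplicity $n-1$, and $\rho(1-\gamma\beta)$, where
\[
\rho=(1-a^2x_1^2)^{-\gamma/2},\qquad\beta=\frac{a^2(1-x_1^2)}{1-a^2x_1^2}\in[0,1).
\]
Thus $\s_j(W[u_a])=C_n^j\rho^j(1-j\beta/k)$. So $u_a$ is $k$-convex, and
\[
\s_k(W[u_a])=C_n^k(1-a^2)(1-a^2x_1^2)^{-\frac n2-1}.
\]
As $a\to1$, this density tends to zero uniformly away from the poles $x_1=\pm1$. Its integral over $\{1-x_1^2\le1-a^2\}$ stays above a positive constant. By \eqref{eq:G}, $u_a\le1$ everywhere, and for $a$ near $1$ it is below a fixed negative number on a fixed neighbourhood of the poles. Hence $E(u_a)<0$ for $a$ near $1$.

Fix such an $a$. By \eqref{eq:a}, $E(u_a+t)$ increases strictly to infinity for $t\ge0$, and so it vanishes at some $t_0>0$. The $k$-convex function $u_a+t_0$ must then be negative somewhere. For $t$ slightly larger than $t_0$, the even function $u_a+t$ belongs to $\cC$ and is negative at two antipodal points. It cannot be made nonnegative by adding a linear function.
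\end{exa}

\end{document}
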